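\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Sig}{\mathcal{G}}
\newcommand{\Uni}{\mathcal{U}}
\newcommand{\Au}{\mathcal{A}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\Lab}{\mathit{Lab}}
\newcommand{\Paths}{\mathit{Paths}}
\newcommand{\MP}{\mathsf{mp}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\ld}{\mathsf{ld}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\dep}{\mathit{dep}}
\newcommand{\Tower}{\mathsf{Tower}}
\newcommand{\tpl}[1]{\langle #1\rangle}
\newcommand{\Next}{\mathsf{X}}
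\newcommand{\Future}{\mathsf{F}}
\newcommand{\Always}{\mathsf{G}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\Release}{\mathbin{\mathsf{R}}}
\newcommand{\SD}{\varovee}
\newcommand{\BigSD}{\mathop{\vcenter{\hbox{\Large$\varovee$}}}}
\newcommand{\LTL}{\ensuremath{\mathsf{LTL}}}
\newcommand{\TeamLTL}{\ensuremath{\mathsf{TeamLTL}}}
\newcommand{\InqLTL}{\ensuremath{\mathsf{InqLTL}}}
\newcommand{\HLTL}{\ensuremath{\mathsf{HyperLTL}}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title{The Decidability Frontier for Inquisitive Team Semantics of LTL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logics $\TeamLTL$ and $\InqLTL$ specify hyperproperties by evaluating $\LTL$ formulas synchronously on sets of traces. Bozzelli, Litak, Mittelmann, and Murano proved that model checking is $k$-EXPSPACE-complete for the left-positive $\InqLTL$ formulas of implication depth at most $k$, and asked whether the whole logic is decidable. We determine the complexity at every depth. Without any restriction on antecedents, model checking is EXPSPACE-complete at depth $1$ and $\Pi^1_k$-complete at each depth $k\geq 2$. For the whole logic it is equivalent to truth in second-order arithmetic. On the positive side, we extend the $k$-EXPSPACE bound to antecedents that are arbitrary temporal combinations of trace properties and dependence atoms. The encoding used for the lower bounds also shows that model checking plain $\TeamLTL$, a problem open since 2018, is $\Sigma^1_1$-complete.
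\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many security requirements compare several executions of a system. They are therefore properties of sets of traces, or \emph{hyperproperties}~\cite{CS10}. One can specify them by adding trace quantifiers to $\LTL$, which gives $\HLTL$ and a decidable model-checking problem~\cite{CFKMRS14}. Alternatively, one can keep the syntax of $\LTL$ and evaluate formulas on sets of traces, called \emph{teams}, as in dependence logic~\cite{Vaa07}. This gives the logic $\TeamLTL$ of Krebs, Meier, Virtema, and Zimmermann~\cite{KMVZ18}, in which time advances simultaneously on all traces and disjunction splits the team.

Whether $\TeamLTL$ model checking is decidable was left open in~\cite{KMVZ18}, and the question is still listed as open in~\cite{KMVZ24,BLMM26}. The problem is decidable in the absence of split disjunction~\cite{KMVZ18}, and for the left-flat and $k$-coherent fragments~\cite{VHFKY21}. It becomes undecidable if one adds strong negation~\cite{Luck20}, or inclusion atoms together with Boolean disjunction~\cite{VHFKY21}. Both of these extensions give up \emph{downward closure}, the property that a formula true of a team is true of its subteams.

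\para{Inquisitive LTL}
Bozzelli, Litak, Mittelmann, and Murano~\cite{BLMM26} introduced a second downward-closed team logic, $\InqLTL$. It has the connectives of inquisitive logic~\cite{CR11}: a Boolean disjunction, and an intuitionistic implication that quantifies over subteams. Let $\InqLTL_k$ be its fragment of implication depth at most $k$. The main theorem of~\cite{BLMM26} states that model checking is $k$-EXPSPACE-complete for the \emph{left-positive} formulas of $\InqLTL_k$, whose antecedents contain no implications other than negated atoms. That paper also proves that $\InqLTL$ with strong negation is hard for second-order arithmetic. For $\InqLTL$ itself it leaves decidability open, and it does so for every fragment $\InqLTL_k$ with $k\geq1$.

\para{Our contribution}
We settle these questions. The relevant parameter turns out to be the \emph{left depth} of a formula, which counts how deeply implications with temporal content are nested inside antecedents.
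\begin{itemize}
\item For each $k\geq 1$, model checking the $\InqLTL_k$ formulas of left depth at most $1$ is $k$-EXPSPACE-complete. These formulas include the left-positive ones and all of $\InqLTL_1$.
\item For each $k\geq2$, model checking $\InqLTL_k$ is $\Pi^1_k$-complete, even for one fixed formula. The same holds for left depth at most $k$. So the decidability result cannot be extended to left depth $2$.
\item Model checking and validity of $\InqLTL$ are equivalent to truth in second-order arithmetic. Thus the hardness result of~\cite{BLMM26} for model checking needs no strong negation.
\item Model checking $\TeamLTL$ is $\Sigma^1_1$-complete, with or without dependence atoms.
\end{itemize}

Several ingredients come from earlier work. The decision procedure refines the macro-path abstraction of~\cite{BLMM26}. Coding numbers by marked positions of traces is common in this area; see, e.g., \cite{Luck20,BLMM26}. In first-order team semantics, Yang~\cite{Yang13} showed that intuitionistic implication simulates second-order quantifier alternation, and Engstr\"om and Kontinen~\cite{EK26} recently gave a related simulation over full teams. Ciardelli and Kontinen~\cite{CK26} showed that inquisitive first-order logic is not recursively axiomatizable by putting the statement ``the team is not full'' in a consequent, and we use the same device. Those logics have first-order quantifiers. Our task is to obtain the effect with synchronous temporal operators alone, and with exactly one level of implication for each level of the analytical hierarchy. The normal form we use for this is a variant of the one for Henkin quantifiers~\cite{End70,Wal70}.

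\para{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and recalls $\TeamLTL$. Section~\ref{sec:inq} recalls $\InqLTL$, defines left depth, and states the main theorems. Sections~\ref{sec:undec} and~\ref{sec:team} treat the undecidable cases of $\InqLTL$ and $\TeamLTL$, respectively. Section~\ref{sec:dec} gives the decision procedure, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

Let $\Tower(0,n)=n$ and $\Tower(k+1,n)=2^{\Tower(k,n)}$. The class $k$-EXPSPACE consists of the problems decidable in space $\Tower(k,p(n))$ for some polynomial $p$.

A \emph{trace} over a finite set $\AP$ of propositions is an infinite word over $2^{\AP}$, and a \emph{team} is a set of traces. For a word $w$, we write $w(i)$ for its letter at position $i\geq0$ and $w_{\geq i}$ for its suffix from that position. For a set $\Lang$ of words, $\Lang_{\geq i}:=\{w_{\geq i}\mid w\in\Lang\}$. We often use the fact that the subsets of $\Lang_{\geq i}$ are exactly the sets $\Lang'_{\geq i}$ with $\Lang'\subseteq\Lang$.

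\para{Kripke structures}
A Kripke structure $K=\tpl{S,S_0,R,\Lab}$ has a finite set $S$ of states, initial states $S_0\subseteq S$, a left-total relation $R\subseteq S\times S$, and a labelling $\Lab:S\to2^{\AP}$. The team $\Lang(K)$ consists of the label sequences of the infinite paths that start in $S_0$. \emph{Model checking} asks, given $K$ and a formula $\varphi$, whether $\Lang(K)\models\varphi$. \emph{Validity} asks whether all teams satisfy $\varphi$. The set $\AP$ is part of the input.

\para{TeamLTL}
The formulas of $\TeamLTL$~\cite{KMVZ18} are given by
\[
\varphi::=p\mid\neg p\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\Next\varphi\mid\varphi\Until\varphi\mid\varphi\Release\varphi\qquad(p\in\AP),
\]
with the following semantics:
\[
\begin{array}{lcl}
\Lang\models p&\iff&p\in w(0)\text{ for all }w\in\Lang,\\
\Lang\models\neg p&\iff&p\notin w(0)\text{ for all }w\in\Lang,\\
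\Lang\models\psi\vee\chi&\iff&\Lang=\Lang_1\cup\Lang_2\text{ for some }\Lang_1\models\psi\text{ and }\Lang_2\models\chi,\\
\Lang\models\psi\wedge\chi&\iff&\Lang\models\psi\text{ and }\Lang\models\chi,\\
\Lang\models\Next\psi&\iff&\Lang_{\geq1}\models\psi,\\
\Lang\models\psi\Until\chi&\iff&\text{for some }i,\ \Lang_{\geq i}\models\chi\text{ and }\Lang_{\geq j}\models\psi\text{ for all }j<i,\\
\Lang\models\psi\Release\chi&\iff&\text{for all }i,\ \Lang_{\geq i}\models\chi\text{ or }\Lang_{\geq j}\models\psi\text{ for some }j<i.
\end{array}
\]
With $\top:=p\vee\neg p$ and $\bot:=p\wedge\neg p$, we put $\Future\psi:=\top\Until\psi$ and $\Always\psi:=\bot\Release\psi$. Two standard additions are the \emph{inquisitive disjunction} $\psi\SD\chi$, which holds in $\Lang$ if $\Lang\models\psi$ or $\Lang\models\chi$, and the \emph{dependence atom} $\dep(\xi_1,\dots,\xi_n,\xi)$ over $\LTL$ formulas. The atom holds in $\Lang$ if any two traces of $\Lang$ that agree on the classical truth values of $\xi_1,\dots,\xi_n$ also agree on that of $\xi$. With or without these additions, all formulas are downward closed.

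\para{The analytical hierarchy}
Completeness for $\Sigma^1_k$ and $\Pi^1_k$ refers to computable many-one reductions. We use the following standard facts, for $k\geq1$; see~\cite[Ch.~16]{Rog87}.
\begin{itemize}
\item[(H1)] The $\Pi^1_k$ formulas are effectively closed under $\wedge$, $\vee$, number quantifiers, and universal second-order quantifiers, and dually for $\Sigma^1_k$. The true $\Pi^1_k$ (resp., $\Sigma^1_k$) sentences form a complete set for that class. Moreover, $\Sigma^1_k\cup\Pi^1_k\subsetneq\Pi^1_{k+1}$.
\item[(H2)] (Kleene's normal form.) A $\Pi^1_k$ formula $\Phi(e)$ with one free number variable can be effectively rewritten as
\[
\forall f_1\,\neg\,\forall f_2\,\neg\cdots\forall f_{k-1}\,\neg\,\forall b\ \exists n\ Q(e,f_1,\dots,f_{k-1},b|n).
\]
Here $f_1,\dots,f_{k-1},b$ range over functions $\Nat\to\Nat$, $Q$ is arithmetical, and $b|n$ is the sequence $b(0),\dots,b(n-1)$.
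\end{itemize}

\section{Inquisitive LTL}\label{sec:inq}

The formulas of $\InqLTL$~\cite{BLMM26} are given by
\[
\varphi::=\bot\mid p\mid\varphi\SD\varphi\mid\varphi\wedge\varphi\mid\varphi\to\varphi\mid\Next\varphi\mid\varphi\Until\varphi\mid\varphi\Release\varphi .
\]
Only the empty team satisfies $\bot$, and
\[
\Lang\models\psi\to\chi\iff\text{every }\Lang'\subseteq\Lang\text{ that satisfies }\psi\text{ also satisfies }\chi .
\]
The other clauses are as above. We put $\neg\xi:=\xi\to\bot$ and $\top:=\neg\bot$. All formulas are downward closed and hold in the empty team. On a singleton team a formula has its classical $\LTL$ meaning, with $\SD$ and $\to$ read classically. Hence $\Lang\models\neg\xi$ iff no trace of $\Lang$ classically satisfies $\xi$~\cite[Section~3]{BLMM26}.

\para{Investigated fragments}
The \emph{implication depth} of a formula is the largest number of nested implications in it, where a negation $\neg\xi$ counts as an atom. $\InqLTL_k$ is the set of formulas of depth at most $k$. A formula is \emph{positive} if its only implications are of the form $\neg p$. It is \emph{left-positive} if, outside negations, all its antecedents are positive.

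We call a formula \emph{local} if it is generated by the grammar
\[
\lambda::=\bot\mid p\mid\neg\xi\mid\lambda\SD\lambda\mid\lambda\wedge\lambda\mid\lambda\to\lambda\mid\Next\lambda\qquad(\xi\text{ an arbitrary formula}).
\]
In other words, $\Until$ and $\Release$ occur only under negations. The \emph{left depth} $\ld(\varphi)$ is $0$ if $\varphi$ is local. For a non-local implication,
\[
\ld(\psi\to\chi):=\max\{\ld(\psi)+1,\ \ld(\chi)\}.
\]
For any other non-local formula it is the largest left depth of an operand.

So the formulas of left depth $0$ are those built from local formulas with $\SD,\wedge,\Next,\Until,\Release$. Left-positive formulas have left depth at most $1$, and left depth never exceeds implication depth.

\begin{exa}
The robust fairness formula $(\neg\neg\Always\Future p)\to\Always\Future p$ is given in~\cite{BLMM26} as an example of a formula that is not left-positive. Its left depth is $1$. A dependence atom is expressed by the local formula $\bigwedge_i(\neg\xi_i\SD\neg\neg\xi_i)\to(\neg\xi\SD\neg\neg\xi)$. Hence $\Always\,\dep(\xi_1,\xi_2)\to\Future q$ has left depth $1$ too. In contrast, $\Always(p\to\Future q)\to\Future r$ has left depth $2$.
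\end{exa}

For a finite set $\Xi$ of $\LTL$ formulas, the \emph{type} $\tp_\Xi(w)$ of a trace $w$ is the set of formulas in $\Xi$ that $w$ satisfies classically. Let $\tp_\Xi(\Lang):=\{\tp_\Xi(w)\mid w\in\Lang\}$.

\begin{lem}\label{lem:local}
From a local formula $\lambda$ one can compute in polynomial time a set $\Xi_\lambda$ with the following property. For every finite $\Xi\supseteq\Xi_\lambda$, whether $\Lang\models\lambda$ depends only on $\tp_\Xi(\Lang)$, and it can be decided from this set in space polynomial in $|\lambda|+2^{|\Xi|}$.
\end{lem}
\begin{proof}
The operator $\Next$ commutes with $\SD$, $\wedge$, $\to$, and $\neg$. Moreover $p\equiv\neg\neg p$ and $\bot\equiv\neg\neg\bot$. Hence $\lambda$ is equivalent to a formula of quadratic size built from negations $\neg\xi$ with $\SD,\wedge,\to$. Let $\Xi_\lambda$ be the set of these formulas $\xi$.

Now $\Lang\models\neg\xi$ iff no member of $\tp_\Xi(\Lang)$ contains $\xi$. Also, the sets $\tp_\Xi(\Lang')$ with $\Lang'\subseteq\Lang$ are exactly the subsets of $\tp_\Xi(\Lang)$. So the formula can be evaluated recursively on sets of types, storing one such set for each level of the recursion.
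\end{proof}

\subsection{Complexity and decidability landscape}
Our main results are the following two theorems. Table~\ref{tab:results} compares them with the earlier bounds.

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item For each $k\geq1$, model checking the $\InqLTL_k$ formulas of left depth at most $1$ is $k$-EXPSPACE-complete. In particular, model checking $\InqLTL_1$ is EXPSPACE-complete.
\item For each $k\geq2$, model checking and validity are $\Pi^1_k$-complete, both for $\InqLTL_k$ and for the formulas of left depth at most $k$. Model checking $\InqLTL_k$ remains $\Pi^1_k$-hard for a fixed formula, and also for a fixed structure.
\item Model checking and validity of $\InqLTL$ are many-one equivalent to truth in second-order arithmetic.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:team}
Model checking $\TeamLTL$ is $\Sigma^1_1$-complete. The lower bound holds for formulas whose only temporal operators are $\Next$, $\Future$, and $\Always$. The upper bound holds even in the presence of $\SD$ and dependence atoms.
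\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Logic or fragment&Earlier bound&This paper\\
\midrule
$\InqLTL_0$&PSPACE-complete~\cite{BLMM26}&\\
$\InqLTL_1$&EXPSPACE-hard~\cite{BLMM26}&EXPSPACE-complete\\
$\InqLTL_k$, left depth $\leq1$&$k$-EXPSPACE-complete&$k$-EXPSPACE-complete\\
&\quad if left-positive~\cite{BLMM26}&\\
$\InqLTL_k$, $k\geq2$&$k$-EXPSPACE-hard~\cite{BLMM26}&$\Pi^1_k$-complete\\
$\InqLTL$&nonelementary~\cite{BLMM26}&second-order arithmetic\\
$\TeamLTL$&PSPACE-hard~\cite{KMVZ18}&$\Sigma^1_1$-complete\\
$\TeamLTL(\dep)$&NEXPTIME-hard~\cite{KMVZ18}&$\Sigma^1_1$-complete\\
\bottomrule
\end{tabular}
\medskip
\caption{Model checking downward-closed synchronous team logics.}\label{tab:results}
\end{table}

\section{Undecidability of InqLTL}\label{sec:undec}

In this section we prove parts (2) and (3) of Theorem~\ref{thm:main}. We first put $\Pi^1_k$ formulas in a form that mentions only unary functions and the order of $\Nat$. We then translate this form into $\InqLTL_k$, and finally prove the upper bounds.

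\subsection{A normal form for arithmetic}
A \emph{signature} $\Sig$ is a finite set of names for unary functions. An \emph{interpretation} assigns a function $\Nat\to\Nat$ to each name. It is \emph{progressive} if $g(n)>n$ for all $g$ and $n$. A \emph{universal sentence} over $\Sig$ has the form $\forall\bar u\,\theta$, where $\theta$ is quantifier-free over $<$, $=$, and $\Sig$. It is always evaluated in $(\Nat,<)$.

With each $g\in\Sig$ we associate two variables $x_g$ and $y_g$. An \emph{order constraint} over $\Sig$ is a Boolean combination $\beta$ of atoms $z<z'$ and $z=z'$ in these variables. Let $(A_g)_{g\in\Sig}$ be a family of binary relations on $\Nat$. A \emph{selection} from the family is an assignment $\alpha$ such that $(\alpha(x_g),\alpha(y_g))\in A_g$ for all $g$. The family \emph{satisfies} $\beta$ if all its selections do. This applies in particular to interpretations, as we identify functions with their graphs.

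The next two lemmas are routine normal-form arguments; compare~\cite{End70,Wal70}.

\begin{lem}\label{lem:skolem}
From an arithmetical formula $B$ whose free variables are the names in a signature $\mathcal F$, one can compute a universal sentence $\Theta$ over some $\mathcal F'\supseteq\mathcal F$ such that an interpretation of $\mathcal F$ satisfies $B$ iff it extends to a model of $\Theta$.
\end{lem}
\begin{proof}
Skolemize $B$. Regard $0$, the successor $s$, $+$, and $\times$ as further uninterpreted symbols. Fix their meaning by conjoining the universal closures of
\[
\neg(x<0),\qquad x<s(x)\wedge\neg(x<y\wedge y<s(x)),
\]
and of the recursion equations for $+$ and $\times$. Add unary names $l,r$ with the axioms $l(0)=r(0)=0$ and
\begin{align*}
l(x)=0&\ \Rightarrow\ l(s(x))=s(r(x))\wedge r(s(x))=0,\\
l(x)\neq0&\ \Rightarrow\ s(l(s(x)))=l(x)\wedge r(s(x))=s(r(x)).
\end{align*}
These axioms say that $x\mapsto(l(x),r(x))$ is the diagonal enumeration of $\Nat^2$. So for each $n\geq2$ there are terms $\pi_1(z),\dots,\pi_n(z)$ over $l,r$ that together define a bijection $\Nat\to\Nat^n$.

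Replace each symbol $g$ of arity $n\geq2$ by a unary name $g'$, standing for $z\mapsto g(\pi_1(z),\dots,\pi_n(z))$. To do so, treat the occurrences of $g$ from the inside out, and rewrite a conjunct $\theta[g(t_1,\dots,t_n)]$ as $\bigwedge_i\pi_i(z)=t_i\Rightarrow\theta[g'(z)]$, with a fresh universal variable $z$. The axioms for $0,s,l,r$ are not affected. Finally, replace each constant $c$ by a term $c'(z)$ with a fresh unary name $c'$, and add the axiom $c'(x)=c'(y)$.
\end{proof}

\begin{lem}\label{lem:flat}
From a universal sentence $\Theta$ over $\mathcal F$ one can compute an order constraint $\beta$ over some $\Sig\supseteq\mathcal F$ such that an interpretation of $\mathcal F$ satisfies $\Theta$ iff it has an extension that satisfies $\beta$. If the interpretation is progressive, the extension can be chosen progressive.
\end{lem}
\begin{proof}
Let $\Theta=\forall\bar u\,\theta$. For every term $t$ occurring in $\theta$, subterms included, add a name $g_t$, and write $x_t,y_t$ for its two variables. Put $z_t:=x_t$ if $t$ is a variable and $z_t:=y_t$ otherwise. Obtain $\theta'$ from $\theta$ by replacing each atom $t<t'$ with $z_t<z_{t'}$, and likewise for equalities. Define
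\[
\beta:=\bigwedge_{t=f(t')}(x_t=x_f\Rightarrow y_t=y_f)\ \wedge\ \Bigl(\bigwedge_{t=f(t')}x_t=z_{t'}\ \Rightarrow\ \theta'\Bigr),
\]
where the conjunctions range over the compound terms $t$ of $\theta$.

An interpretation satisfies the first part iff $g_t$ equals $f$ whenever $t=f(t')$. Assume this. A selection then satisfies the premise of the second part iff each $z_t$ is the value of $t$ under the assignment $u\mapsto x_u$ to the variables of $\theta$. All assignments arise in this way, so the second part expresses $\Theta$. The functions $g_u$ for variables $u$ play no role, and can be taken to be the successor.
\end{proof}

A \emph{branch} of a function $h$ is an infinite sequence $0=n_0<n_1<\cdots$ with $h(n_{i+1})=n_i$ for all $i$. Let $k\geq2$. A \emph{$k$-system} consists of an order constraint $\beta$ over a signature $\Sig$, a partition of $\Sig$ into blocks $\Sig_1,\dots,\Sig_{k-1}$, and names $f_1\in\Sig_1$ and $h\in\Sig_{k-1}$. A \emph{$j$-interpretation} is an interpretation of $\Sig_{\leq j}:=\Sig_1\cup\dots\cup\Sig_j$. We define \emph{good} interpretations by downward induction on $j$.
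\begin{itemize}
\item A $(k-1)$-interpretation is good if it satisfies $\beta$ and $h$ has no branch.
\item For $1\leq j<k-1$, a $j$-interpretation is good if it has no extension to a good $(j+1)$-interpretation.
\end{itemize}

\begin{prop}\label{prop:system}
From $k\geq2$ and a $\Pi^1_k$ formula $\Phi(e)$ one can compute a $k$-system such that, for every $e\in\Nat$, $\Phi(e)$ holds iff there is no good $1$-interpretation with $f_1(0)=e$.
\end{prop}
\begin{proof}
Apply (H2), and in $Q$ replace $e$ by $f_1(0)$ and $f_1$ by $n\mapsto f_1(n+1)$. Write $\bar f$ for $f_1,\dots,f_{k-1}$, and define
\begin{align*}
P_{k-1}(\bar f)&\ :\Longleftrightarrow\ \forall b\,\exists n\ Q(\bar f,b|n),\\
P_j(f_1,\dots,f_j)&\ :\Longleftrightarrow\ \neg\exists f_{j+1}\,P_{j+1}(f_1,\dots,f_{j+1})\qquad(1\leq j<k-1).
\end{align*}
Then $\Phi(e)$ holds iff no $f_1$ with $f_1(0)=e$ satisfies $P_1$.

Fix a computable enumeration $\sigma_0,\sigma_1,\dots$ of the finite sequences of natural numbers, without repetitions, in which each sequence comes after its proper prefixes. In particular $\sigma_0$ is empty. Define $h_{\bar f}(n)$ as follows. If $\sigma_n$ is nonempty and $Q(\bar f,\sigma)$ fails for all prefixes $\sigma$ of $\sigma_n$, including $\sigma_n$, then $h_{\bar f}(n)$ is the index of $\sigma_n$ without its last entry. Otherwise $h_{\bar f}(n):=n$. The branches of $h_{\bar f}$ are exactly the index sequences of $b|0,b|1,\dots$ for the functions $b$ such that $Q(\bar f,b|n)$ fails for all $n$. Hence $P_{k-1}(\bar f)$ holds iff $h_{\bar f}$ has no branch.

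The statement $h=h_{\bar f}$ is arithmetical. Lemmas~\ref{lem:skolem} and~\ref{lem:flat} give a signature $\Sig$ and a constraint $\beta$ such that $(\bar f,h)$ has an extension satisfying $\beta$ iff $h=h_{\bar f}$. Put $\Sig_j:=\{f_j\}$ for $j<k-1$, and let $\Sig_{k-1}$ contain all remaining names. Then $\bar f$ extends to a good $(k-1)$-interpretation iff $P_{k-1}(\bar f)$. By downward induction, for $j<k-1$ the tuple $(f_1,\dots,f_j)$ is good iff it satisfies $P_j$. The claim follows.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}
Fix a $k$-system, and let $\AP:=\Sig\cup\{a,v\}$, where $a$ marks an argument and $v$ a value.

\para{Encoding of relations}
For $g\in\Sig$ and $n,m\in\Nat$, let $\tpl{g,n,m}$ be the trace in which $g$ holds everywhere, $a$ holds exactly at position $n$, $v$ holds exactly at position $m$, and nothing else holds. Let $\Uni$ be the set of these traces. It is classically defined by
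\[
\xi_\Uni:=\Bigl(\BigSD_{g}\Always\bigl(g\wedge\bigwedge_{g'\neq g}\neg g'\bigr)\Bigr)\wedge\bigwedge_{p\in\{a,v\}}\bigl(\neg p\Until(p\wedge\Next\Always\neg p)\bigr).
\]
So $\Lang\models\neg\neg\xi_\Uni$ iff $\Lang\subseteq\Uni$. A team $\Lang\subseteq\Uni$ encodes the relations $\Lang^g:=\{(n,m)\mid\tpl{g,n,m}\in\Lang\}$. Put
\[
[x_g]:=\neg(g\wedge\neg a),\qquad[y_g]:=\neg(g\wedge\neg v).
\]
Then $\Lang_{\geq i}\models[x_g]$ iff every pair in $\Lang^g$ has first component $i$, and similarly for $[y_g]$ and the second component.

Since the order is linear, we can write $\beta$ using only $\wedge$, $\vee$, and unnegated atoms. Let $\hat\beta$ result from replacing $\vee$ by $\SD$, each atom $z=z'$ by $\Future([z]\wedge[z'])$, and each atom $z<z'$ by $\Future([z]\wedge\Next\Future[z'])$. The formula $\mathsf{cov}:=h\wedge\Next\Future a\wedge\neg\Next\Future v$ holds classically at position $i$ of $\tpl{g,n,m}$ iff $g=h$ and $m\leq i<n$. We define the following $\InqLTL_1$ formulas:
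\begin{align*}
\mathsf{part}_g&:=\Future\neg(g\wedge a),\\
\mathsf{gap}_g&:=\Future\bigl((g\wedge a)\to\Future\neg v\bigr)\SD\Future\bigl((g\wedge v)\to\Future\neg a\bigr),\\
\mathsf{fun}_g&:=\Future[x_g]\to\Future[y_g],\\
\mathsf{ord}_\beta&:=\bigwedge_g\bigl(\Future[x_g]\wedge\Future[y_g]\bigr)\to\Bigl(\hat\beta\SD\BigSD_g\neg g\Bigr),\\
\mathsf{wf}&:=\Always\bigl(\neg(h\wedge a)\SD\neg(\mathsf{cov}\wedge\neg v)\bigr)\to\Future\neg\mathsf{cov}.
\end{align*}

\begin{lem}\label{lem:gadgets}
Let $\Lang\subseteq\Uni$.
\begin{enumerate}
\item $\Lang\models\mathsf{part}_g$ iff the domain of $\Lang^g$ is not all of $\Nat$.
\item $\Lang\models\mathsf{gap}_g$ iff $\Lang^g\neq\Nat^2$.
\item $\Lang\models\mathsf{fun}_g$ iff $\Lang^g$ is a partial function.
\item $\Lang\models\mathsf{ord}_\beta$ iff the family $(\Lang^g)_{g\in\Sig}$ satisfies $\beta$.
\item If $\Lang^h$ is a total function, then $\Lang\models\mathsf{wf}$ iff this function has no branch.
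\end{enumerate}
\end{lem}
\begin{proof}
(1) is immediate.

(2) By downward closure, $(g\wedge a)\to\Future\neg v$ holds in $\Lang_{\geq n}$ iff the traces of name $g$ with $a$ at position $n$ all avoid $v$ at a common position $m\geq n$. So the first disjunct says that some pair $(n,m)$ with $n\leq m$ is missing from $\Lang^g$. The second says the same for $m\leq n$.

(3) The formula says that in every subset of $\Lang^g$ whose pairs share their first component, they also share their second.

(4) A subteam satisfies the antecedent iff it has at most one trace of each name. If it lacks some name, it satisfies the consequent. The remaining such subteams correspond exactly to the selections from $(\Lang^g)_g$. In such a subteam, $[z]$ holds at exactly one position, namely the value of $z$. So it satisfies the consequent iff the selection satisfies $\beta$.

(5) Let $\Lang'\subseteq\Lang$, and let $A$ be the relation that $\Lang'$ encodes for $h$. The subteam satisfies the antecedent of $\mathsf{wf}$ iff
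\begin{itemize}
\item[(i)] there are no $(n,m),(n',m')\in A$ with $m'<n<n'$.
\end{itemize}
It falsifies the consequent iff
\begin{itemize}
\item[(ii)] for every $i\in\Nat$ there is $(n,m)\in A$ with $m\leq i<n$.
\end{itemize}
If $n_0<n_1<\cdots$ is a branch, then $\Lang':=\{\tpl{h,n_{i+1},n_i}\mid i\in\Nat\}$ has both properties. Conversely, assume (i) and (ii), and put $n_0:=0$. By (ii) there is $(n_1,n_0)\in A$ with $n_1>n_0$. Given $(n_i,n_{i-1})\in A$, property (ii) yields $(n,m)\in A$ with $m\leq n_i<n$, and (i) forces $m=n_i$. Put $n_{i+1}:=n$. This defines a branch.
\end{proof}

\para{Encoding of quantifier alternation}
For a $j$-interpretation $I$, let $\Lang_I\subseteq\Uni$ be the team that encodes the graph of $I(g)$ for each $g\in\Sig_{\leq j}$, and the full relation $\Nat^2$ for each other name. Put
\[
\mathsf{Fun}_j:=\bigwedge_{g\in\Sig_j}\mathsf{fun}_g,\qquad
\mathsf{bad}_j:=\BigSD_{g\in\Sig_{\leq j}}\mathsf{part}_g\ \SD\BigSD_{g\notin\Sig_{\leq j}}\mathsf{gap}_g .
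\]
The formula $\mathsf{bad}_j$ holds in the subteams from which too much has been removed. Define
\begin{align*}
\gamma_{k-1}&:=\mathsf{ord}_\beta\wedge\mathsf{wf},\\
\gamma_j&:=(\mathsf{Fun}_{j+1}\wedge\gamma_{j+1})\to\mathsf{bad}_{j+1}\qquad(1\leq j<k-1),\\
\Psi&:=(\neg\neg\xi_\Uni\wedge\mathsf{Fun}_1\wedge\gamma_1)\to\mathsf{bad}_1 .
\end{align*}
The implication depth of $\gamma_j$ is at most $k-j$, so $\Psi\in\InqLTL_k$.

\begin{lem}\label{lem:alt}
A team satisfies $\Psi$ iff it has no subteam of the form $\Lang_I$ with $I$ a good $1$-interpretation.
\end{lem}
\begin{proof}
We first show, by downward induction on $j$, that a $j$-interpretation $I$ is good iff $\Lang_I\models\gamma_j$. For $j=k-1$ this is Lemma~\ref{lem:gadgets}(4) and~(5).

Let $j<k-1$. By Lemma~\ref{lem:gadgets}(1)--(3), a subteam of $\Lang_I$ satisfies $\mathsf{Fun}_{j+1}$ and falsifies $\mathsf{bad}_{j+1}$ iff it encodes total functions on $\Sig_{\leq j+1}$ and full relations on the other names. A total relation contained in the graph of a function is that graph. So these subteams are exactly the teams $\Lang_J$, where $J$ is a $(j+1)$-interpretation extending $I$. Hence $\Lang_I\models\gamma_j$ iff no such $\Lang_J$ satisfies $\gamma_{j+1}$. By the induction hypothesis, this says that $I$ is good.

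In the same way, the teams that satisfy $\neg\neg\xi_\Uni\wedge\mathsf{Fun}_1$ and falsify $\mathsf{bad}_1$ are exactly the teams $\Lang_I$ with $I$ a $1$-interpretation. The lemma follows.
\end{proof}

\begin{prop}\label{prop:lower}
From $k\geq2$ and a $\Pi^1_k$ formula $\Phi(e)$ one can compute a set $\AP$ and a formula $\Psi\in\InqLTL_k$ over $\AP$, and then for each $e$ a Kripke structure $K_e$ and a formula $\Psi_e\in\InqLTL_k$ over $\AP$, such that
\[
\Phi(e)\iff\Lang(K_e)\models\Psi\iff\Psi_e\text{ is valid}.
\]
\end{prop}
\begin{proof}
Take the $k$-system of Proposition~\ref{prop:system} and its formula $\Psi$. Consider the set of traces $w$ such that $\{f_1,a\}\subseteq w(0)$ implies $v\in w(e)$. It equals $\Lang(K_e)$ for a structure $K_e$ that remembers the first letter and counts to $e$. For a $1$-interpretation $I$, we have $\Lang_I\subseteq\Lang(K_e)$ iff $f_1(0)=e$ in $I$. Lemma~\ref{lem:alt} and Proposition~\ref{prop:system} now give the first equivalence.

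The formula $\neg(f_1\wedge a\wedge\neg\Next^ev)$ defines the subteams of $\Lang(K_e)$. Adding it as a conjunct to the antecedent of $\Psi$ gives $\Psi_e$.
\end{proof}

\begin{rem}
Two implications, apart from negations, already cause undecidability. By Lemma~\ref{lem:gadgets}, the formula $(\neg\neg\xi_\Uni\wedge\mathsf{ord}_\beta)\to\BigSD_g\mathsf{part}_g$ is valid iff no interpretation satisfies $\beta$. By Lemmas~\ref{lem:skolem} and~\ref{lem:flat}, the latter condition is $\Pi^1_1$-hard.
\end{rem}

\subsection{Upper bounds}\label{sec:upper}
The next lemma is the downward-closed case of the countable model property in~\cite[Section~4]{BLMM26}. We include the short proof.

\begin{lem}\label{lem:countable}
If $\varphi\in\InqLTL$ and $\Lang\not\models\varphi$, then some countable $\mathcal C\subseteq\Lang$ falsifies $\varphi$.
\end{lem}
\begin{proof}
We use induction on $\varphi$. For $\bot$ and $p$, a single trace suffices. For $\psi\to\chi$, take $\Lang'\subseteq\Lang$ that satisfies $\psi$ but not $\chi$, and a countable $\mathcal C\subseteq\Lang'$ that falsifies $\chi$. By downward closure $\mathcal C\models\psi$.

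In the other cases, for each operand $\psi$ of $\varphi$ and each $i$ with $\Lang_{\geq i}\not\models\psi$, choose a countable subteam of $\Lang$ whose $i$-th shift falsifies $\psi$. Let $\mathcal C$ be the union of these subteams. By downward closure, $\mathcal C_{\geq i}$ and $\Lang_{\geq i}$ satisfy the same operands of $\varphi$ for every $i$. Hence $\mathcal C\not\models\varphi$.
\end{proof}

A sequence $W=(W_n)_{n\in\Nat}$ of traces can be coded by one set of numbers. For $J\subseteq\Nat$, let $\Sat_\varphi(W,J,i)$ be the statement $\{W_n\mid n\in J\}_{\geq i}\models\varphi$.

\begin{prop}\label{prop:upper}
From $K$ and a formula $\varphi$ with $\ld(\varphi)\leq k$, where $k\geq1$, one can compute a $\Pi^1_k$ sentence that is true iff $\Lang(K)\models\varphi$.
\end{prop}
\begin{proof}
We claim that $\Sat_\varphi$ is effectively arithmetical if $\ld(\varphi)=0$, and effectively $\Pi^1_d$ if $\ld(\varphi)=d\geq1$. Classical satisfaction of an $\LTL$ formula is arithmetical. So for local formulas the claim follows from Lemma~\ref{lem:local}. The operators $\SD,\wedge,\Next,\Until,\Release$ contribute only $\vee$, $\wedge$, and number quantifiers. For a non-local implication of left depth $d$,
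\[
\Sat_{\psi\to\chi}(W,J,i)\iff\forall J'\subseteq J\ \bigl(\neg\Sat_\psi(W,J',i)\vee\Sat_\chi(W,J',i)\bigr).
\]
Here $\ld(\psi)\leq d-1$ and $\ld(\chi)\leq d$, so the right-hand side is $\Pi^1_d$ by (H1).

By Lemma~\ref{lem:countable} and downward closure, $\Lang(K)\models\varphi$ iff $\Sat_\varphi(W,\Nat,0)$ holds for all sequences $W$ of traces of $K$. By K\"onig's lemma, a trace is in $\Lang(K)$ iff each of its finite prefixes labels an initial path. This condition is arithmetical, so the whole statement is $\Pi^1_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
By downward closure, a formula is valid iff it holds in the Kripke structure that generates all traces over $\AP$. So Proposition~\ref{prop:upper} gives all the upper bounds. For the lower bounds in (2), apply Proposition~\ref{prop:lower} to a formula $\Phi$ that defines a $\Pi^1_k$-complete set. Neither $\Psi$ nor $\AP$ depends on $e$, which gives the claims about a fixed formula and a fixed structure. For (3), note that Proposition~\ref{prop:lower} is uniform in $k$ and $\Phi$, and that every sentence of second-order arithmetic can be effectively put in $\Pi^1_k$ form for some $k\geq2$.
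\end{proof}

\begin{cor}
For each $k\geq2$, some $\InqLTL_k$ formula is not equivalent to any formula of left depth less than $k$. In particular, $\InqLTL_k$ is strictly more expressive than $\InqLTL_{k-1}$, and $\InqLTL$ is strictly more expressive than its left-positive fragment.
\end{cor}
\begin{proof}
The Kripke structures that satisfy the fixed formula of Theorem~\ref{thm:main}(2) form a $\Pi^1_k$-hard set. For a formula of left depth less than $k$, the corresponding set is in $\Pi^1_{k-1}$ by Proposition~\ref{prop:upper}.
\end{proof}

\section{Undecidability of TeamLTL}\label{sec:team}

We now prove Theorem~\ref{thm:team}. As before, we choose functions inside a team of pairs, but this time with a split disjunction. One part of the split must omit a value for every argument. This forces the other part to contain a value for every argument. Since temporal operators only look forward, values have to come after their arguments, and so we work with progressive interpretations.

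\subsection{Lower bound}
An instance of the \emph{recurring tiling problem} consists of a finite set $D$ of tiles, relations $H,V\subseteq D^2$, and a tile $d_0\in D$. It asks for a map $\tau:\Nat^2\to D$ such that $(\tau(i,j),\tau(i+1,j))\in H$ and $(\tau(i,j),\tau(i,j+1))\in V$ for all $i,j$, and $\tau(0,j)=d_0$ for infinitely many $j$. This problem is $\Sigma^1_1$-complete~\cite{Har85}.

\begin{lem}\label{lem:progressive}
It is $\Sigma^1_1$-hard to decide whether an order constraint is satisfied by some progressive interpretation.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:flat} it suffices to treat universal sentences. Given a tiling instance, take names $\mathit{rt},\mathit{up},\mathit{nx},s,c$, and $c_d$ for $d\in D$. Write $C(x)$ for $c(x)=s(x)$, and $T_d(x)$ for $c_d(x)=s(x)$. Let $\Theta$ state that, for all $x$ and $y$:
\begin{enumerate}
\item $\mathit{rt}(\mathit{up}(x))=\mathit{up}(\mathit{rt}(x))$;
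\item $T_d(x)$ holds for exactly one $d$, which we call the tile of $x$;
\item the tiles of $x$ and $\mathit{rt}(x)$ are related by $H$, and those of $x$ and $\mathit{up}(x)$ by $V$;
\item $C(x)\Rightarrow C(\mathit{up}(x))\wedge\neg(x<y\wedge y<\mathit{up}(x)\wedge C(y))$;
\item $C(\mathit{nx}(x))\wedge T_{d_0}(\mathit{nx}(x))$.
\end{enumerate}
Given a progressive model, put $n_0:=\mathit{nx}(0)$, and let $\tau(i,j)$ be the tile of $\mathit{rt}^i(\mathit{up}^j(n_0))$. By (1)--(3), $\tau$ respects $H$ and $V$. By (4) and (5), the elements of $C$ from $n_0$ onwards are exactly the numbers $\mathit{up}^j(n_0)$. Since $\mathit{nx}(x)>x$ for all $x$, infinitely many of them have tile $d_0$.

Conversely, let $\tau$ be a recurring tiling. If $n+1=3^i2^jm$ with $m$ coprime to $6$, give $n$ the tile $\tau(i,j)$. Put $\mathit{rt}(n):=3n+2$, $\mathit{up}(n):=2n+1$, $s(n):=n+1$, and $C:=\{2^j-1\mid j\in\Nat\}$. Let $c(n)$ and $c_d(n)$ be $n+1$ or $n+2$, according to whether the corresponding predicate is to hold at $n$. Let $\mathit{nx}(n)$ be the least element of $C$ above $n$ with tile $d_0$. This is a progressive model of $\Theta$.
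\end{proof}

Fix an order constraint $\beta$ over $\Sig=\{g_0,\dots,g_{t-1}\}$, and let $\AP:=\Sig\cup\{a,v,\#\}$. The proposition $\#$ will let us test for a missing name without using $\SD$.

\para{The Kripke structure}
The states of $K$ are the triples $(i,j,q)$ with $0\leq i,j<t$ and $q\in\{0,a,1,v,2\}$. A state is initial if $j=0$ and $q\in\{0,a\}$. A transition keeps $i$, increments $j$ modulo $t$, and changes $q$ along one of the pairs
\[
(0,0),\ (0,a),\ (a,1),\ (a,v),\ (1,1),\ (1,v),\ (v,2),\ (2,2).
\]
The label of $(i,j,q)$ contains $g_i$, contains $\#$ if $j=i$, and contains $q$ if $q\in\{a,v\}$.

So every trace of $K$ has a constant name $g_i$, and carries $\#$ exactly at the positions congruent to $i$ modulo $t$. Either $v$ never occurs in it, or it is $\tpl{g_i,n,m}$ with these $\#$'s added, for some $n<m$. We denote the latter trace by $\tpl{g_i,n,m}^\#$, and for $\Lang\subseteq\Lang(K)$ we put $\Lang^g:=\{(n,m)\mid\tpl{g,n,m}^\#\in\Lang\}$.

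\para{The formula}
Let $\delta$ be a $\TeamLTL$ formula without temporal operators. A team satisfies $\delta$ iff each of its traces does. By downward closure it follows that, for every $\chi$,
\begin{equation}\label{eq:filter}
\Lang\models\delta\vee\chi\iff\{w\in\Lang\mid w\text{ falsifies }\delta\}\models\chi .
\end{equation}
Put $\mathsf{off}(x_g):=g\wedge\neg a$ and $\mathsf{off}(y_g):=g\wedge\neg v$. For a nonempty set $B$ of variables, let $\delta_B:=\bigvee_{z\in B}\mathsf{off}(z)$.

The \emph{order type} of an assignment is the partition $(B_1,\dots,B_r)$ of the variables into classes of equal value, listed by increasing value. The truth of $\beta$ depends only on the order type. Define
\begin{align*}
\mathsf{no}(B_1,\dots,B_r)&:=\Always\Bigl(\delta_{B_1}\vee\Next\Always\bigl(\delta_{B_2}\vee\cdots\Next\Always(\delta_{B_r}\vee\Future\neg\#)\cdots\bigr)\Bigr),\\
\mathsf{rest}&:=\bigwedge_{g\in\Sig}\Always\bigl((\neg g\vee\neg a)\vee\Next\Future\neg v\bigr).
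\end{align*}
Let $\mathsf{check}$ be the conjunction of the formulas $\mathsf{no}(B_1,\dots,B_r)$ over all order types that falsify $\beta$.

\begin{lem}\label{lem:teamgadgets}
Let $\Lang\subseteq\Lang(K)$.
\begin{enumerate}
\item $\Lang\models\mathsf{rest}$ iff for all $g$ and $n$ there is $m>n$ with $(n,m)\notin\Lang^g$.
\item $\Lang\models\mathsf{check}$ iff the family $(\Lang^g)_{g\in\Sig}$ satisfies $\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By~\eqref{eq:filter}, $\mathsf{rest}$ says that for all $g$ and $n$ there is $m>n$ such that no trace of $\Lang$ has name $g$, has $a$ at $n$, and has $v$ at $m$. The only such trace of $K$ is $\tpl{g,n,m}^\#$.

(2) Apply~\eqref{eq:filter} $r$ times. We find that $\Lang\models\mathsf{no}(B_1,\dots,B_r)$ iff $\Lang'_{\geq n_r}\models\Future\neg\#$ for all $n_1<\dots<n_r$, where $\Lang'$ consists of the traces of $\Lang$ that falsify $\delta_{B_j}$ at position $n_j$ for every $j$.

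Let $\alpha$ give the value $n_j$ to the variables in $B_j$. A trace of name $g$ falsifies all these formulas iff it has $a$ at $\alpha(x_g)$ and $v$ at $\alpha(y_g)$. So $\Lang'$ contains a trace of name $g$ iff $(\alpha(x_g),\alpha(y_g))\in\Lang^g$. At a position congruent to $i$ modulo $t$, the traces that carry $\#$ are those of name $g_i$. Hence $\Lang'_{\geq n_r}\models\Future\neg\#$ iff some name is missing from $\Lang'$, that is, iff $\alpha$ is not a selection.

Thus $\mathsf{no}(B_1,\dots,B_r)$ says that no selection from $(\Lang^g)_g$ has order type $(B_1,\dots,B_r)$.
\end{proof}

\begin{prop}\label{prop:teamlower}
$\Lang(K)\models\mathsf{check}\vee\mathsf{rest}$ iff some progressive interpretation satisfies $\beta$.
\end{prop}
\begin{proof}
Given such an interpretation, let $\Lang_1:=\{\tpl{g,n,g(n)}^\#\mid g\in\Sig,\ n\in\Nat\}$ and $\Lang_2:=\Lang(K)\setminus\Lang_1$. By Lemma~\ref{lem:teamgadgets}, $\Lang_1\models\mathsf{check}$ and $\Lang_2\models\mathsf{rest}$.

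Conversely, let $\Lang(K)=\Lang_1\cup\Lang_2$ with $\Lang_1\models\mathsf{check}$ and $\Lang_2\models\mathsf{rest}$. For each $g$ and $n$, choose $g(n)>n$ with $\tpl{g,n,g(n)}^\#\notin\Lang_2$. This trace belongs to $\Lang(K)$, and hence to $\Lang_1$. So every selection from the chosen functions is a selection from $(\Lang_1^g)_g$, and therefore satisfies $\beta$.
\end{proof}

Together with Lemma~\ref{lem:progressive}, this proves the lower bound of Theorem~\ref{thm:team}.

\subsection{Upper bound}
A split of $\Lang(K)$ is a priori a third-order object. We show that it suffices to split a fixed countable subteam.

\begin{prop}\label{prop:teamupper}
Model checking $\TeamLTL$ with $\SD$ and dependence atoms is in $\Sigma^1_1$.
\end{prop}
\begin{proof}
Let $\cl(\Lang)$ be the set of traces $w$ such that every $\LTL$ formula true of $w$ is true of some trace in $\Lang$. Then
\[
\cl(\Lang_1\cup\Lang_2)=\cl(\Lang_1)\cup\cl(\Lang_2)\qquad\text{and}\qquad\cl(\Lang)_{\geq i}\subseteq\cl(\Lang_{\geq i}).
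\]
For the equality, note that if $\xi_j$ witnesses $w\notin\cl(\Lang_j)$ for $j=1,2$, then $\xi_1\wedge\xi_2$ witnesses $w\notin\cl(\Lang_1\cup\Lang_2)$. For the inclusion, pass from $\xi$ to $\Next^i\xi$.

By induction on $\varphi$, $\Lang\models\varphi$ implies $\cl(\Lang)\models\varphi$. For literals and dependence atoms this holds because $\tp_\Xi(\cl(\Lang))=\tp_\Xi(\Lang)$ for every finite $\Xi$. The cases of $\wedge$ and $\SD$ are trivial. For $\vee$, use the equality above. For the temporal operators, use the inclusion and downward closure.

Let $\mathcal D\subseteq\Lang(K)$ be the set of traces of ultimately periodic initial paths. If some trace of $K$ satisfies an $\LTL$ formula, then some trace in $\mathcal D$ does~\cite{VW94}. So $\Lang(K)\subseteq\cl(\mathcal D)$, and by downward closure $\Lang(K)\models\varphi$ iff $\mathcal D\models\varphi$.

We may assume that $\mathcal D\neq\emptyset$. Let $W$ be a computable enumeration of $\mathcal D$, and define $\Sat_\varphi(W,J,i)$ as in Section~\ref{sec:upper}. It is arithmetical for literals and dependence atoms. Furthermore,
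\[
\Sat_{\psi\vee\chi}(W,J,i)\iff\exists J_1,J_2\ \bigl(J=J_1\cup J_2\wedge\Sat_\psi(W,J_1,i)\wedge\Sat_\chi(W,J_2,i)\bigr).
\]
The other operators contribute only $\vee$, $\wedge$, and number quantifiers. By (H1), $\Sat_\varphi(W,\Nat,0)$ is a $\Sigma^1_1$ sentence, and it is computable from $K$ and $\varphi$.
\end{proof}

\section{Decidability results}\label{sec:dec}

It remains to prove Theorem~\ref{thm:main}(1). The lower bound is inherited from the left-positive fragment of $\InqLTL_k$, for which model checking is $k$-EXPSPACE-hard~\cite[Section~7]{BLMM26}.

For the upper bound we follow the plan of~\cite[Section~6]{BLMM26}. There, a set of paths is abstracted by its \emph{macro-path}, the sequence of the sets of states that it visits. This abstraction does not determine the truth of an antecedent such as $\neg\neg\Future p$. For instance, in the structure that generates all traces over $\{p\}$, the paths with exactly one $p$ have the same macro-path as the set of all paths. We therefore annotate states with $\LTL$ types and keep only the paths whose annotation is truthful. The annotation makes the structure exponentially larger. We then show that this does not increase the height of the tower of exponentials.

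Fix $k\geq1$, a Kripke structure $K$, and a formula $\varphi\in\InqLTL_k$ with $\ld(\varphi)\leq1$. Let $N$ be the size of the input.

\subsection{Fair macro-paths}
Let $\Xi$ be the union of the sets $\Xi_\lambda$ of Lemma~\ref{lem:local}, over the local subformulas $\lambda$ of $\varphi$, and write $\tp$ for $\tp_\Xi$. The standard tableau for $\Xi$~\cite{VW94} is a B\"uchi automaton of exponential size with two properties. Every trace has an accepting run, and in every accepting run the current state determines the type of the current suffix.

Take the product of this tableau with $K$, and delete the vertices from which no accepting path starts. We obtain a graph $(V,E)$ of size exponential in $N$, sets $V_0,F\subseteq V$, and labellings $\Lab:V\to2^{\AP}$ and $\tp:V\to2^\Xi$. Call an infinite path \emph{fair} if it visits $F$ infinitely often. Then:
\begin{itemize}
\item[(G1)] the traces of the fair paths that start in $V_0$ form $\Lang(K)$;
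\item[(G2)] the trace of any fair path $\pi$ has type $\tp(\pi(0))$;
\item[(G3)] every vertex starts a fair path.
\end{itemize}
We write $E[Z]$ for the set of successors of the vertices in $Z\subseteq V$.

For a set $\Pi$ of fair paths, $\Pi\models\theta$ means that the team of their traces satisfies $\theta$. The subteams of this team are exactly the teams of the subsets of $\Pi$. Define the word $\MP(\Pi)$ over $2^V$ by $\MP(\Pi)(i):=\{\pi(i)\mid\pi\in\Pi\}$. A \emph{fair macro-path} is a word of this form. For a word $\rho$ over $2^V$, let $\Paths(\rho)$ be the set of fair paths $\pi$ with $\pi(i)\in\rho(i)$ for all $i$. We abbreviate $\Paths(\rho)\models\theta$ to $\rho\models\theta$, and we write $\rho'\sqsubseteq\rho$ if $\rho'(i)\subseteq\rho(i)$ for all $i$.

\begin{prop}\label{prop:macro}
Let $\rho=\MP(\Pi)$ be a fair macro-path.
\begin{enumerate}
\item $\Pi\subseteq\Paths(\rho)$ and $\MP(\Paths(\rho))=\rho$.
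\item Each suffix $\rho_{\geq i}$ is a fair macro-path, and $\Paths(\rho)_{\geq i}=\Paths(\rho_{\geq i})$.
\item If $\psi$ is a subformula of $\varphi$ with $\ld(\psi)=0$, then $\Pi\models\psi$ iff $\rho\models\psi$. If $\psi$ is local, this depends only on $\rho(0)$.
\item If $\psi\to\chi$ is a subformula of $\varphi$ with $\ld(\psi)=0$, then $\rho\not\models\psi\to\chi$ iff there is a fair macro-path $\rho'\sqsubseteq\rho$ with $\rho'\models\psi$ and $\rho'\not\models\chi$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) is immediate from the definitions.

(2) We have $\rho_{\geq i}=\MP(\Pi_{\geq i})$, and the inclusion $\subseteq$ is clear. Let $\pi\in\Paths(\rho_{\geq i})$. Some $\pi'\in\Pi$ has $\pi'(i)=\pi(0)$. The first $i$ vertices of $\pi'$ followed by $\pi$ form a path in $\Paths(\rho)$.

(3) By (G2), the set of types of the traces of $\Pi_{\geq i}$ is $\{\tp(u)\mid u\in\rho(i)\}$. By (1), the same holds for $\Paths(\rho)_{\geq i}$. By Lemma~\ref{lem:local}, the two teams agree at every position on all local subformulas, and the truth values at position $i$ depend only on $\rho(i)$. Hence the teams agree on $\psi$.

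(4) If $\rho'$ exists, then $\Paths(\rho')\subseteq\Paths(\rho)$ refutes the implication. Conversely, suppose that $\Pi'\subseteq\Paths(\rho)$ satisfies $\psi$ but not $\chi$, and put $\rho':=\MP(\Pi')\sqsubseteq\rho$. By (3), $\rho'\models\psi$. By (1) and downward closure, $\rho'\not\models\chi$.
\end{proof}

\subsection{Model checking formulas of left depth at most 1}
We use alternating B\"uchi automata over the alphabet $2^V$. The transition function $\delta$ of such an automaton maps a state and a letter to a positive Boolean formula over states. The alphabet is doubly exponential in $N$, so we never write out $\delta$. Instead we use two size measures, in which the polynomials may depend on $k$.
\begin{itemize}
\item An alternating automaton has \emph{weight} $m$ if it has $O(m)$ states and one can decide in space polynomial in $m$ whether a given set of states satisfies $\delta(q,Z)$.
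\item A nondeterministic automaton has \emph{width} $m$ if its states are strings of $O(m)$ bits, and its transitions and accepting states can be recognized in space polynomial in $m$.
\end{itemize}
Two standard constructions are needed.
\begin{itemize}
\item[(A1)] An $\LTL$ formula in negation normal form has an equivalent alternating B\"uchi automaton whose states are its subformulas~\cite{Var96}. The construction also applies when a literal is a test on the current letter, or the statement that a given B\"uchi automaton accepts the current suffix. In the latter case one adds the states of that automaton and starts it at the literal.
\item[(A2)] An alternating B\"uchi automaton has an equivalent nondeterministic one whose states are pairs of sets of states~\cite{MH84}. A transition of the latter is verified by checking that certain sets of states satisfy certain formulas $\delta(q,Z)$. So an automaton of weight $m$ yields one of width $m$.
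\end{itemize}

Choose $m_0=2^{N^{O(1)}}$ at least as large as $|V|$, $|\varphi|$, and the space needed to evaluate a local subformula on a letter by Lemma~\ref{lem:local}. Put $m_j:=2^{c\,m_{j-1}}$ for a sufficiently large constant $c$. For fixed $j$ we have $m_j\leq\Tower(j+1,N^{O(1)})$.

\begin{lem}\label{lem:fair}
The fair macro-paths are recognized by an alternating automaton of weight $m_0$.
\end{lem}
\begin{proof}
A word $\rho$ is a fair macro-path iff, for every $i$, we have $\rho(i+1)\subseteq E[\rho(i)]$ and each $u\in\rho(i)$ starts a path in $\Paths(\rho_{\geq i})$. These conditions are clearly necessary. Conversely, the first lets us extend such a path backwards to position $0$, so that $\rho=\MP(\Paths(\rho))$.

Take an initial state $\iota$, and states $u$ and $\bar u$ for each $u\in V$. Let $\delta(u,Z):=\bigvee_{(u,u')\in E}u'$ if $u\in Z$, and false otherwise. Let $\delta(\bar u,Z)$ be true if $u\notin Z$, and false otherwise. Finally, let
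\[
\delta(\iota,Z):=\iota\wedge\bigwedge_{u\in Z}\delta(u,Z)\wedge\bigwedge_{u\notin E[Z]}\bar u .
\]
With accepting states $F\cup\{\iota\}$, this automaton checks both conditions.
\end{proof}

\begin{prop}\label{prop:automata}
Let $\theta$ be a subformula of $\varphi$ with $\ld(\theta)\leq1$ and implication depth at most $j\leq k$. There is an automaton $\Au_\theta$ of weight $m_j$ that accepts a fair macro-path $\rho$ iff $\rho\not\models\theta$. If $\theta$ is a non-local implication, then $\Au_\theta$ can be chosen nondeterministic of width $m_{j-1}$.
\end{prop}
\begin{proof}
We use induction on $\theta$. First let $\theta=\psi\to\chi$ be a non-local implication. Then $j\geq1$ and $\ld(\psi)=0$. The consequent $\chi$ has left depth at most $1$ and implication depth at most $j-1$.

By Proposition~\ref{prop:macro}(2) and~(3), on fair macro-paths $\psi$ is an $\LTL$ formula whose literals are tests on letters. So (A1) gives an automaton of weight $m_0$ for the truth of $\psi$. Intersect it with $\Au_\chi$ and with the automaton of Lemma~\ref{lem:fair}. The result has weight $m_{j-1}$, and accepts exactly the fair macro-paths $\rho'$ with $\rho'\models\psi$ and $\rho'\not\models\chi$. By (A2) it has a nondeterministic equivalent $\mathcal B$ of width $m_{j-1}$.

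On reading a letter $Z$, the automaton $\Au_\theta$ guesses $Z'\subseteq Z$ and takes a transition of $\mathcal B$ on $Z'$. It is correct by Proposition~\ref{prop:macro}(4). Since $Z'$ takes only $|V|\leq m_0$ bits, its width is $m_{j-1}$, and so it has $2^{O(m_{j-1})}$ states.

Any other formula $\theta$ is built with $\SD,\wedge,\Next,\Until,\Release$ from local formulas and non-local implications, which we call its leaves. By Proposition~\ref{prop:macro}(2), these operators act on the suffixes of $\rho$ as in classical $\LTL$. So the failure of $\theta$ is expressed by the dual $\LTL$ formula, whose literals state the failure of the leaves. For a local leaf this is a test on the current letter. For an implication $\theta'$ it is recognized by $\Au_{\theta'}$. Now apply (A1). If $j=0$, all leaves are local and there are $O(|\theta|)$ states. Otherwise there are at most $|\theta|\cdot2^{O(m_{j-1})}\leq m_j$ states. In both cases the weight is $m_j$.
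\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For $Z\subseteq V$, let $\rho_Z$ be the word $Z,E[Z],E[E[Z]],\dots$ By (G3) it is a fair macro-path, and $\Paths(\rho_Z)$ is the set of all fair paths that start in $Z$. By (G1), we have to decide whether $\rho_{V_0}\models\varphi$. We decide $\rho_Z\models\theta$ by recursion on the subformula $\theta$.

If $\theta$ is local, we use Lemma~\ref{lem:local}. The cases of $\SD$, $\wedge$, and $\Next$ are direct, since $(\rho_Z)_{\geq1}=\rho_{E[Z]}$.

Let $\theta$ be $\psi\Until\chi$ or $\psi\Release\chi$. Every suffix of $\rho_Z$ equals one that starts at a position below $2^{|V|}$. So the first position where $\chi$ holds, and the first position where it fails, are below $2^{|V|}$ if they exist. It therefore suffices to evaluate $\psi$ and $\chi$ at these positions in turn, using a counter with $O(|V|)$ bits.

Let $\theta$ be a non-local implication. We must test whether $\Au_\theta$ accepts $\rho_Z$. This amounts to finding an accepting lasso in the product of $\Au_\theta$ with the map $Y\mapsto E[Y]$ on $2^V$. The nodes of the product have $O(m_{k-1})$ bits, and its edges can be recognized in space polynomial in $m_{k-1}$. By Savitch's theorem, the search can be done deterministically in space polynomial in $m_{k-1}$.

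The recursion has depth at most $|\varphi|$. Hence the total space is polynomial in $m_{k-1}$, and so at most $\Tower(k,N^{O(1)})$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have classified the model-checking problem of $\InqLTL$ by implication depth and by left depth. The bounds that~\cite{BLMM26} obtained for left-positive formulas hold for all formulas of left depth at most $1$. From left depth $2$ on, each further level adds exactly one level of the analytical hierarchy. Model checking plain $\TeamLTL$ is $\Sigma^1_1$-complete. Thus downward closure does not guarantee decidable model checking for either logic.

Some questions remain. Our $\TeamLTL$ formulas nest $\Always$ to a depth that grows with the instance, and we do not know the least temporal depth at which model checking becomes undecidable. The reductions also use infinite teams in an essential way, so they do not determine the complexity of validity over finite teams. Finally, we have not addressed the conjecture of~\cite{BLMM26} that $\InqLTL$ and $\TeamLTL$ are incomparable in expressive power.

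\end{document}
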